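\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The one-sided kissing number in four dimensions:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit ball in ${\bf R}^n$ rests on a hyperplane. The one-sided kissing number $B(n)$ is the largest number of nonoverlapping unit balls that touch it and stay on its side of the hyperplane. Musin proved that $B(4)=18$, and Bachoc and Vallentin gave a second proof. Both proofs depend on a computer. We give a short proof that can be checked by hand. It uses one explicit polynomial, has no case analysis, and needs no earlier bound on kissing numbers.
\end{abstract}

\section{Introduction}

Let a unit ball in ${\bf R}^n$ rest on a hyperplane. By $B(n)$ we denote the largest number of nonoverlapping unit balls that touch it and lie in the same closed half-space. Looking at the points of contact, we see that $B(n)$ is the largest size of a subset of a closed hemisphere of ${\bf S}^{n-1}$ with all angular distances at least $60^\circ$. Without the restriction to a hemisphere we get the usual kissing number $k(n)$.

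The question goes back to L. Fejes T\'oth and H. Sachs \cite{FS}, and G. Fejes T\'oth \cite{GFT} showed in 1981 that $B(3)=9$.

In four dimensions the 24-cell gives $B(4)\ge 18$. Its vertices are the permutations of $(\pm1,\pm1,0,0)$, and any two of them are at least $60^\circ$ apart. Twelve have last coordinate $0$, and six have last coordinate $1$.

L. Szab\'o proved $B(4)\le 20$, and K. Bezdek proved $B(4)\le 19$ (see \cite{Mus1} for this history). The equality $B(4)=18$ is due to Musin \cite{Mus1}. His proof starts from his theorem $k(4)=24$ \cite{Mus2} and excludes two remaining cases, the second by a computer search. He describes it as technically more complicated than the proof of $k(4)=24$ itself \cite{Mus3}.

The simplest earlier proof known to us is that of Bachoc and Vallentin \cite{BV2}, who extended Delsarte's method to spherical caps and obtained $B(4)\le 18.5085$. Their auxiliary polynomial, and the sums of squares that control its sign on a three-dimensional domain, are the output of a semidefinite programming solver and are not printed. (On making such output exact, see \cite{DLM}.)

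Here we keep the framework of \cite{BV2} and remove the computer. What is new is the polynomial (4) below. It fits on one line, and its sign is evident from the formula. All that remains is to check that four integer matrices, of orders $3,4,5,6$, are positive definite, and to prove one inequality in one variable. Apart from linear algebra, the only result we quote is the positive definiteness of the Legendre polynomials.

\section{Positive definite kernels on the hemisphere}

It is convenient to use radius $\sqrt2$. Put
$$S_+:=\{(X,u)\in{\bf R}^3\times{\bf R}:\ |X|^2+u^2=2,\ u\ge0\}.$$
A finite set $P\subset S_+$ is a {\em one-sided kissing arrangement} if $p\cdot q\le 1$ for all distinct $p,q\in P$. Thus $B(4)$ is the largest size of such a set.

For two points $p=(X,u)$ and $q=(Y,v)$ of $S_+$ we always write
$$z=X\cdot Y,\qquad \sigma=u+v,\qquad w=uv,\qquad R=|X|^2|Y|^2=(2-u^2)(2-v^2).$$
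Note that $p\cdot q=z+w$ and $w\ge0$.

\medskip

\noindent{\bf Definition.} A {\em kernel} is a symmetric real function $F(p,q)$ on $S_+\times S_+$. We write $F\succeq0$, and call $F$ {\em positive definite}, if the matrix $(F(p_i,p_j))$ is positive semidefinite for every finite family $p_1,\ldots,p_M$.

\medskip

Every kernel of the form $g(p)g(q)$, such as $R$, is positive definite. Sums of positive definite kernels are positive definite, and so are products, by Schur's product theorem. For a symmetric polynomial $h=\sum h_{ij}u^iv^j$ let $[h]=(h_{ij})_{i,j\ge0}$ be its matrix of coefficients. If $[h]$ is positive semidefinite, then $h$ is a sum of kernels $g(u)g(v)$, so $h\succeq0$.

The following fact is a consequence of the addition formula for spherical harmonics.

\medskip

\noindent{\bf Theorem (Schoenberg \cite{Sch}).} {\em Let $L_k$ be the Legendre polynomial of degree $k$. For any unit vectors $e_1,\ldots,e_M\in{\bf R}^3$ the matrix $(L_k(e_i\cdot e_j))$ is positive semidefinite.}

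\medskip

As in \cite{BV1,BV2}, we use the homogeneous forms of these polynomials:
\begin{gather*}
Q_1=z,\qquad Q_2=z^2-\tfrac13R,\qquad Q_3=z^3-\tfrac35Rz,\\
Q_4=z^4-\tfrac67Rz^2+\tfrac3{35}R^2,\qquad Q_5=z^5-\tfrac{10}9Rz^3+\tfrac5{21}R^2z.
\end{gather*}
The kernel $Q_k$ vanishes if $X=0$ or $Y=0$. Elsewhere it is a positive constant times $|X|^k|Y|^kL_k\bigl(z/(|X||Y|)\bigr)$. Hence $Q_k\succeq0$. Solving for the powers of $z$, we obtain for any coefficients $c_j=c_j(u,v)$
$$\sum_{j=0}^5c_jz^j=A_0+\sum_{k=1}^5A_kQ_k,\eqno(1)$$
where
$$
\begin{aligned}
A_5&=c_5, & A_3&=c_3+\tfrac{10}9Rc_5, & A_1&=c_1+\tfrac35Rc_3+\tfrac37R^2c_5,\\
A_4&=c_4, & A_2&=c_2+\tfrac67Rc_4, & A_0&=c_0+\tfrac13Rc_2+\tfrac15R^2c_4.
\end{aligned}\eqno(2)
$$

\section{Delsarte's method with weights}

Delsarte's method \cite{DGS,KL} estimates the sum of a kernel over all pairs of points in two ways. We need a form of it in which a point of height $u$ has weight $1/b(u)$. This is a rescaled variant of the bound in \cite{BV2}.

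\begin{theorem}
Let $F$ be a kernel, let $N>0$, and let $a,b$ be real functions on $[0,\sqrt2]$ with $b>0$. Suppose that

\smallskip
\noindent $1)$ $F(p,q)\le0$ whenever $p\cdot q\le1$;

\noindent $2)$ $F(p,q)-a(u)b(v)-b(u)a(v)\succeq0$;

\noindent $3)$ $0\le F(p,p)<2Na(u)b(u)$ for all $p=(X,u)\in S_+$.
\smallskip

\noindent Then every one-sided kissing arrangement has fewer than $N$ points.
\end{theorem}

\begin{proof}
Let $p_1,\ldots,p_M$, $M\ge1$, be such an arrangement, and let $a_i,b_i$ be the values of $a,b$ at the height of $p_i$. Applying 2), 1) and 3) in turn, we get
$$2M\sum_i\frac{a_i}{b_i}=\sum_{i,j}\frac{a_ib_j+b_ia_j}{b_ib_j}
\le\sum_{i,j}\frac{F(p_i,p_j)}{b_ib_j}
\le\sum_i\frac{F(p_i,p_i)}{b_i^2}
<2N\sum_i\frac{a_i}{b_i}.\eqno(3)$$
By 3), every $a_i$ is positive. Therefore $M<N$.
\end{proof}

\section{$B(4)=18$}

We can now prove the main result.

\begin{theorem}[Musin] $\;B(4)=18$.
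\end{theorem}

Put $\zeta=2z-u-v$, and define
$$f:=(p\cdot q-1)\Bigl((\zeta^2+5\zeta+5)^2+16w(w+2)(z+1)^2\Bigr),\eqno(4)$$
$$a(u):=83+30u-275u^2+200u^3+38u^4-47u^5,\qquad b(u):=8-8u+3u^2.$$
The quadratic $b$ has negative discriminant, so $b>0$. The three lemmas below are the three assumptions of Theorem 1 for $F=15f$ and $N=19$. They give $B(4)\le18$, and the example in the Introduction then completes the proof of Theorem 2.

\begin{lemma} If $p\cdot q\le1$, then $f(p,q)\le0$.
\end{lemma}

\begin{proof}
Since $w\ge0$, the second factor in (4) is nonnegative.
\end{proof}

\begin{lemma} $\;15f(p,q)-a(u)b(v)-b(u)a(v)\succeq0$.
\end{lemma}

\begin{proof}
{\bf 1.} First we expand $f$ in powers of $z$. Let $K=16w(w+2)$. Since
$$\zeta^2+5\zeta+5=4z^2+(10-4\sigma)z+\sigma^2-5\sigma+5,$$
the second factor in (4) equals $\sum_{j=0}^4 s_jz^j$, where
\begin{gather*}
s_4=16,\qquad s_3=80-32\sigma,\qquad s_2=140-120\sigma+24\sigma^2+K,\\
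s_1=100-140\sigma+60\sigma^2-8\sigma^3+2K,\qquad s_0=(\sigma^2-5\sigma+5)^2+K.
\end{gather*}
The first factor is $z+w-1$. So $f=\sum_{j=0}^5 c_jz^j$ with $c_j=s_{j-1}+(w-1)s_j$, where $s_{-1}=s_5=0$. Explicitly,
$$c_5=16,\qquad c_4=16(2-u)(2-v),$$
$$[c_3]=4\begin{pmatrix}15&-22&6\\-22&40&-8\\6&-8&4\end{pmatrix},\qquad
[c_2]=4\begin{pmatrix}-10&-5&9&-2\\-5&61&-36&6\\9&-36&24&0\\-2&6&0&4\end{pmatrix},$$
$$[c_1]=\begin{pmatrix}
-75&90&-25&-2&1\\
90&18&-146&64&-8\\
-25&-146&174&-24&0\\
-2&64&-24&32&0\\
1&-8&0&0&0\end{pmatrix},$$
$$[c_0]=\begin{pmatrix}
-25&50&-35&10&-1&0\\
50&-77&-20&31&-10&1\\
-35&-20&80&-30&4&0\\
10&31&-30&22&0&0\\
-1&-10&4&0&0&0\\
0&1&0&0&0&0\end{pmatrix}.$$

\noindent{\bf 2.} By (1), it suffices to show that $A_1,\ldots,A_5$ and
$$C_0:=15A_0-a(u)b(v)-b(u)a(v)$$
are positive definite. For $A_5=c_5$ and $A_4=c_4$ this is clear. Put
$$C_2:=c_2+\tfrac34Rc_4,\qquad C_1:=c_1+\tfrac12Rc_3+6R^2.$$
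Then (2) reads
$$A_3=c_3+\tfrac{160}9R,\qquad A_2=C_2+\tfrac3{28}Rc_4,\qquad A_1=C_1+\tfrac1{10}Rc_3+\tfrac67R^2.$$
So we only have to prove that the matrices of $c_3,C_2,C_1,C_0$ are positive definite.

\medskip

\noindent{\bf 3.} Multiplication by $R$ replaces the coefficient $h_{ij}$ of a polynomial by
$4h_{ij}-2h_{i-2,j}-2h_{i,j-2}+h_{i-2,j-2}$. Using this rule and $15A_0=15c_0+R(5c_2+3Rc_4)$, we find
$$[C_2]=4\begin{pmatrix}38&-29&-15&10\\-29&73&-24&0\\-15&-24&36&-6\\10&0&-6&7\end{pmatrix},$$
$$[C_1]=\begin{pmatrix}
141&-86&-133&86&1\\
-86&338&-122&-96&24\\
-133&-122&284&-36&-28\\
86&-96&-36&112&-16\\
1&24&-28&-16&14\end{pmatrix},$$
$$[C_0]=\begin{pmatrix}
569&-762&-526&126&89&72\\
-762&4973&-3734&-663&1210&-409\\
-526&-3734&6922&-1166&-1602&485\\
126&-663&-1166&2158&-336&-232\\
89&1210&-1602&-336&672&-96\\
72&-409&485&-232&-96&128\end{pmatrix}.$$
Apply Gaussian elimination to these matrices, starting at the upper left corner. The pivots, that is, the quotients of consecutive leading principal minors, are rational numbers. Rounded down to one decimal place, they are:
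$$\begin{array}{c|rrrrrr}
\frac14[c_3]&15&7.7&1.5&&&\\[2pt]
\frac14[C_2]&38&50.8&5.3&1.2&&\\[2pt]
{[C_1]}&141&285.5&14.0&38.6&5.1&\\[2pt]
{[C_0]}&569&3952.5&1451.7&294.8&47.1&5.0
\end{array}$$
All pivots are positive, so the four matrices are positive definite.
\end{proof}

\begin{lemma} $\;0\le15f(p,p)<38\,a(u)b(u)$ for all $p=(X,u)\in S_+$.
\end{lemma}

\begin{proof}
For $q=p$ we have $p\cdot q=2$, $z=2-u^2$, $w=u^2$ and $\zeta=4-2u-2u^2$. Hence
$$f(p,p)=(41-26u-22u^2+8u^3+4u^4)^2+16u^2(u^2+2)(3-u^2)^2\ge0.$$
Multiplying out gives
\begin{align*}
f(p,p)={}&1681-2132u-840u^2+1800u^3+348u^4\\
&-560u^5-176u^6+64u^7+32u^8,\\
a(u)b(u)={}&664-424u-2191u^2+3890u^3-2121u^4\\
&-80u^5+490u^6-141u^7.
\end{align*}
It follows that
$$38\,a(u)b(u)-15f(p,p)=17+34u+u(1-u)^2\,W(u),$$
where
\begin{align*}
W(u)={}&15834-38990u+27006u^2+7184u^3-7278u^4-480u^5\\
={}&200(2-u^2)(8-35u+40u^2)+200(63-125u+63u^2)\\
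&+34+10u+6u^2+184u^3+u^4(722-480u).
\end{align*}
The quadratics $8-35u+40u^2$ and $63-125u+63u^2$ are positive, because $35^2<4\cdot8\cdot40$ and $125<2\cdot63$. Also $480\sqrt2<722$. Thus $W>0$ on $[0,\sqrt2]$, and the lemma follows.
\end{proof}

\section{Conclusions}

We add a few words on the choice of $f$; they are not part of the proof. The shape ``linear factor times a square'' is borrowed from Levenshtein \cite{Lev}. On the equator, $f$ becomes $(z-1)(4z^2+10z+5)^2$. This is close to his polynomial of degree five for ${\bf S}^2$, which allows about $13.3$ points there.

The shift by $u+v$ in $\zeta$ makes $A_4$ a kernel of rank one that decreases with height. Then little is lost on the six upper points of the 24-cell, and the interaction between the two levels brings the total below $19$. The second summand in (4) vanishes when either point is on the equator, and serves to make the other coefficients positive definite.

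For the 18 points of the Introduction, the three double sums and the two outer members of (3) can be evaluated directly, which gives a useful check on the arithmetic. With $F=15f$ and $N=19$, the chain (3) becomes
$$6570=6570\le 6626.25\le 6897.8125<6935.$$

The proof does not classify the arrangements of 18 points. It would be interesting to know whether the equality $B(8)=183$, proved by computer in \cite{BV2}, also follows from a polynomial as short as (4).

\end{document}
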